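\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[round]{natbib}

\titleformat{\section}{\scshape\filcenter}{\thesection.}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.5em}{}[.]

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\E}{\mathbb{E}}

\begin{document}

\title{\bfseries\large Dominance Solvability in Random Games: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Alon, Rudov, and Yariv showed that a random $m\times n$ game, $2\le m\le n$, is dominance solvable with probability $n^{-\Theta(m)}$. We give a short, elementary proof that covers balanced and imbalanced games with one union bound. The proof splits one player's actions into disjoint pairs, which reduces the problem to independent copies of the $2\times n$ case. Using larger blocks in place of pairs shows that the probability is $n^{-(1-o(1))m}$ as $m$ grows, uniformly in $n\ge m$.
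\end{abstract}

\noindent\textbf{Keywords:} Random Games, Dominance Solvability, Records

\section{Introduction}

\subsection{Overview}

A game is dominance solvable, in the terminology of \citet{moulin}, if repeatedly discarding dominated actions leaves each player with a single action. Such games have a prediction that rests only on how players rank their payoffs. \citet{ary}, henceforth ARY, determined how rare they are under strict dominance. Their main theorem states that a random game with $m$ rows and $n\ge m$ columns is solvable with probability $n^{-\Theta(m)}$, and with probability at most $n^{-(1/3-o(1))n}$ when $m=n$.

Their proof of the upper bound combines three arguments. The first bounds the probability that even one row is deleted, and is used for $m\le n^{0.9}$. It cannot give a bound below $2^{-n}$, so it does not reach balanced games. The second handles $m=n$ by enumerating the possible sets of surviving rows and columns. Enumerating sets of columns costs a factor of $2^n$, which is too much when $m$ is small. The third finds a solvable square subgame in every solvable game, and so extends the second to $m\ge n^{0.9}$.

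We show that one argument suffices. Guess the first few rows to be deleted and the rows that dominate them. The guess determines a set of columns that must already be gone, namely those in which the row player's payoffs contradict it. This set needs no enumeration, and it is independent of the column player's payoffs. Its members must be dominated on every \emph{pair} of remaining rows. If the set contains a fraction $\delta$ of the columns, each pair allows this with probability at most $n^{-\delta}$, and disjoint pairs are independent. Multiplying over roughly $m/2$ pairs gives the theorem.

The proof has no case distinction and uses neither the subgame lemma nor inclusion--exclusion estimates. It yields the exponent $1/2$ in place of $1/3$. It consists of the first three proofs in the Appendix and assumes no result of ARY.

\subsection{Literature Review}

The closest work is ARY, whose proof is the only earlier one we know of. We take three ideas from it. Their Theorem~1 stops the elimination early and attaches each deleted row to a surviving row that dominates it. Their Lemma~1 and Proposition~4 find undominated columns through records of random permutations and exploit the independence of the two players' payoffs. The lower bound is also theirs. What we add is the reduction to disjoint pairs of rows, conditional on the row player's payoffs, which lets a single estimate cover all $m$ and $n$.

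The independence of records is classical \citep{renyi}. Undominated columns are the Pareto maxima of a random sample, whose number is studied by \citet{bns} and \citet{bdht}. For other solution concepts in random games, see \citet{powers} on pure Nash equilibria, \citet{pei} on rationalizability, and \citet{klz} on best-response cycles.

\section{The Model}

\subsection{Random Games}

We follow the model and notation of ARY. Row chooses a row $i\in[m]=\{1,\dots,m\}$, Column chooses a column $j\in[n]$, and they receive $r_{ij}$ and $c_{ij}$, respectively. In the random game $G(m,n)$, each column of $R=(r_{ij})$ is a uniform permutation of $[m]$, each row of $C=(c_{ij})$ is a uniform permutation of $[n]$, and these $m+n$ permutations are independent.

\subsection{Strict Dominance}

Column $j$ is \emph{dominated on} a nonempty set $Y$ of rows if some $j'\in[n]$ has $c_{ij'}>c_{ij}$ for all $i\in Y$. Domination of a row on a set of columns is defined in the same way, using $R$. Domination on a given set is a strict partial order, and it implies domination on every nonempty subset.

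Each round of iterated elimination deletes all actions that are dominated in the remaining game. We carry out these deletions one at a time, in any order. Each action is then, at the moment of its deletion, dominated on the set of the opponent's remaining actions. Let $S^R(m,n)$ be the number of rows that are never deleted. The game is \emph{solvable} if one row and one column are left at the end, and $\pi(m,n)$ is the probability of this event.

\section{Motivating Example: Two Rows}

The only fact we need about Column's payoffs concerns two rows.

\begin{lemma}\label{lem:pair}
Fix two rows of $G(m,n)$ and a set $D\subseteq[n]$. The probability that all columns in $D$ are dominated on these two rows is at most $n^{-|D|/n}$.
\end{lemma}

Intuitively, two rows leave about $\ln n$ columns undominated. These are located at random, and all of them must miss $D$.

To see how the lemma is used, take $m=2$ and guess which row is deleted. Let $D$ be the set of columns in which that row is the better one for Row. The guess can be right only if all of $D$ is dominated on the two rows. The set $D$ is independent of $C$ and contains each column independently with probability $1/2$. Summing over the two guesses,
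\[
\pi(2,n)\le 2\,\E\big[n^{-|D|/n}\big]=2\left(\frac{1+n^{-1/n}}{2}\right)^{n}\sim 2n^{-1/2}.
\]
This is the correct order, by ARY's exact formula for $\pi(2,n)$. The general proof is the same computation, with several deleted rows and many pairs.

\section{Arbitrary Action Sets}

\subsection{Dominance Solvability}

The following is Theorem~1 of ARY, with $1/2$ in place of $1/3$.\footnote{The condition $m\ge2$ is implicit in their statement and is necessary, since $\pi(1,n)=1$.}

\begin{theorem}\label{thm:main}
There are constants $C_1,C_2>0$ such that, whenever $2\le m\le n$,
\[
n^{-(m-1)}\le\pi(m,n)\le C_1\cdot n^{-C_2m}.
\]
Moreover, $\pi(n,n)\le n^{-\left(\frac12-o(1)\right)n}$.
\end{theorem}

With larger blocks of rows in place of pairs, the same argument shows that the lower bound has the right exponent for large $m$.\footnote{For $m=n$, this also follows from ARY's argument, by stopping once a small fraction of the actions, rather than a third, has been deleted. The new feature is the uniformity in $n$.}

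\begin{theorem}\label{thm:sharp}
As $m\to\infty$, we have $\pi(m,n)=n^{-(1-o(1))m}$, uniformly in $n\ge m$.
\end{theorem}

\subsection{Structure of Proofs}

Both upper bounds in Theorem~\ref{thm:main} come from one inequality for the probability that at least $d$ rows are deleted.

\begin{prop}\label{prop:main}
For any integers $1\le d<m\le n$,
\[
\Pr\big(S^R(m,n)\le m-d\big)\le m^{2d}\cdot n^{-\frac{m-d}{2}\cdot\frac{d}{d+\sqrt{2m}}}.
\]
\end{prop}

The factor $m^{2d}$ counts the guesses of $d$ deleted rows and their dominators, and $(m-d)/2$ accounts for the disjoint pairs of remaining rows. The ratio $d/(d+\sqrt{2m})$ plays the role of $|D|/n$ in Lemma~\ref{lem:pair}. For $d\approx m^{2/3}$, the number of guesses is negligible and the ratio tends to one, which gives Theorem~\ref{thm:main}.

\section{Conclusions}

Iterated elimination creates correlations among the remaining payoffs, but bounding the probability of solvability does not require tracking them. Once Row's first deletions are specified, her payoffs determine which columns must go, and disjoint pairs of rows give independent obstacles to removing those columns. This accounts for the rate $n^{-\Theta(m)}$ whatever the relative sizes of the action sets.

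\section*{Appendix -- Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Let $\delta=|D|/n$, and let $W$ be the set of columns that are undominated on the two rows. By symmetry among the columns, $W$ is uniformly distributed given its size. Drawing its elements one by one without replacement shows that, given its size, $W$ misses $D$ with probability at most $(1-\delta)^{|W|}$.

List the columns in decreasing order of Column's payoff in the first of the two rows. The $j$-th column of the list lies in $W$ exactly when it is a \emph{record} in the second row, that is, when it beats its $j-1$ predecessors there. These events are independent and have probabilities $1/j$. Indeed, noting the rank of the $j$-th entry among the first $j$, for each $j$, is a bijection from permutations to $[1]\times[2]\times\dots\times[n]$. Hence
\[
\Pr(W\cap D=\emptyset)\le\E\big[(1-\delta)^{|W|}\big]=\prod_{j=1}^n\Big(1-\frac{\delta}{j}\Big)\le\exp\Big(-\delta\sum_{j=1}^n\frac1j\Big)\le n^{-\delta}.\qedhere
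\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
A \emph{guess} is a list of distinct rows $i_1,\dots,i_d$ together with rows $h_1,\dots,h_d\notin\{i_1,\dots,i_d\}$, which need not be distinct. There are at most $m^{2d}$ guesses. For each guess, put
\[
Y=[m]\setminus\{i_1,\dots,i_{d-1}\},\qquad D=\{j\in[n]: r_{i_tj}>r_{h_tj}\text{ for some }t\in[d]\}.
\]
Call the guess \emph{valid} if all columns in $D$ are dominated on $Y$.

\medskip
\noindent\textit{Step 1. If at least $d$ rows are deleted, some guess is valid.}
Let $i_1,\dots,i_d$ be the first $d$ deleted rows, in order, and let $X$ be the set of columns that remain when $i_d$ is deleted. Each $i_t$ is dominated on $X$. By transitivity, it is dominated on $X$ by a row $h_t$ that is itself undominated on $X$, and therefore lies outside $\{i_1,\dots,i_d\}$. For this guess, $D\cap X=\emptyset$. Thus each column in $D$ was deleted while all rows of $Y$ remained, and so is dominated on $Y$.

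\medskip
\noindent\textit{Step 2. A fixed guess is rarely valid.}
Condition on $R$. This fixes $D$ and does not affect $C$. Since $|Y|=m-d+1$, we can fix at least $(m-d)/2$ disjoint pairs of rows in $Y$. Validity requires all of $D$ to be dominated on each pair, and these events are independent. By Lemma~\ref{lem:pair},
\begin{equation}\label{eq:pairs}
\Pr(\text{valid}\mid R)\le x^{|D|},\qquad\text{where } x=n^{-(m-d)/(2n)}<1.
\end{equation}

Now average over $R$. Let $g_h$ be the number of indices $t$ with $h_t=h$. A column lies outside $D$ exactly when, in that column, each $h\in\{h_1,\dots,h_d\}$ is Row's best action in the set $\{h\}\cup\{i_t:h_t=h\}$. These sets are disjoint, so this has probability $p=\prod_h(1+g_h)^{-1}\le 1/(1+d)$, independently across columns. Therefore, with $\theta=d/(d+1/x)$,
\begin{equation}\label{eq:average}
\Pr(\text{valid})\le\big(p+(1-p)x\big)^n\le\Big(\frac{1+dx}{1+d}\Big)^n=\Big(1-\theta+\frac{\theta}{x}\Big)^{-n}\le x^{\theta n},
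\end{equation}
where the last step is the weighted AM--GM inequality. Finally, $n/m\le 2^{n/m}$ gives
\begin{equation}\label{eq:2m}
n^{m/n}=m^{m/n}\,(n/m)^{m/n}\le 2m.
\end{equation}
Hence $1/x\le\sqrt{2m}$ and $\theta\ge d/(d+\sqrt{2m})$. Summing \eqref{eq:average} over all guesses completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With probability $n\cdot n^{-m}$, the same column is Column's best in every row. Only that column survives the first round, and only one row survives the second. This gives the lower bound.

For the upper bounds, take $d=d(m)=\lfloor m^{2/3}\rfloor$, so that $1\le d<m$. A solvable game loses at least $d$ rows, so Proposition~\ref{prop:main} gives
\[
\pi(m,n)\le m^{2d}\,n^{-a_mm},\qquad\text{where } a_m=\frac{m-d}{2m}\cdot\frac{d}{d+\sqrt{2m}}>0 .
\]
As $m\to\infty$, we have $a_m\to1/2$ and $m^{2d}=2^{o(m)}$. Setting $m=n$ proves the bound on $\pi(n,n)$. The same two facts show that $C_2=\frac12\inf_{m\ge2}a_m$ is positive and that $C_1=\sup_{m\ge2}m^{2d}2^{-C_2m}$ is finite. Since $n\ge2$,
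\[
\pi(m,n)\le C_1\,2^{C_2m}\,n^{-2C_2m}\le C_1\,n^{-C_2m}.\qedhere
\]
\end{proof}

The remaining proof concerns only the refinement in Theorem~\ref{thm:sharp}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The lower bound is in Theorem~\ref{thm:main}. For the upper bound, fix $\ell\ge2$ and repeat the proof of Lemma~\ref{lem:pair} with $\ell$ rows, listing the columns according to the first. The $j$-th column is undominated whenever it is a record in at least one of the other $\ell-1$ rows. These events are independent across $j$, and their probabilities are
\[
q_j=1-\Big(1-\frac1j\Big)^{\ell-1}\ge 1-e^{-(\ell-1)/j}\ge\frac{\ell-1}{j+\ell-1}.
\]
Thus $\sum_{j=1}^n q_j\ge(\ell-1)\ln(n/\ell)$. It follows that all columns in a fixed set of size $\delta n$ are dominated on the $\ell$ rows with probability at most $\prod_j(1-\delta q_j)\le(\ell/n)^{(\ell-1)\delta}$.

Now let $m\to\infty$; all estimates below are uniform in $n\ge m$. In the proof of Proposition~\ref{prop:main}, take $d=\lfloor m/\ln m\rfloor$ and replace the pairs by $k=\lfloor(m-d)/\ell\rfloor$ disjoint blocks of $\ell$ rows. Then \eqref{eq:pairs} and \eqref{eq:average} hold with $x=(\ell/n)^{(\ell-1)k/n}<1$. By \eqref{eq:2m}, we have $1/x\le(2m)^{1-1/\ell}=o(d)$, so $\theta\to1$. Since $m^{2d}=n^{o(m)}$ and $\ell=n^{o(1)}$,
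\[
\pi(m,n)\le m^{2d}\,(\ell/n)^{\theta(\ell-1)k}=n^{-\left(1-\frac1\ell-o(1)\right)m}.
\]
As $\ell$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
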